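# A sharp arithmetic criterion for the microscopic limit of randomized permutation matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replace the ones in an Ewens random permutation matrix by i.i.d. weights on the unit circle. Najnudel and Nikeghbali found the scaling limit of the eigenangles under a regularity assumption on the weights. We give a necessary and sufficient condition for convergence, valid for every weight law, and another for tightness. We identify the limit, which may carry an additional Poisson atom at the origin, and show that the characteristic polynomial converges whenever the eigenangles do. As consequences we obtain the optimal regularity assumption and the optimal Diophantine assumption.

## 1. Introduction

### 1.1. The model

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to the nearest integer. Let $X,X_1,X_2,\dots$ be i.i.d. with law $\mathcal L$ on $\mathbb T$. Put $S_l=X_1+\dots+X_l$ and $\phi(n)=\mathbb E\,e(nX)$. We call $\mathcal L$ *nondegenerate* if it is not carried by a finite subgroup, that is, if $\phi(n)\neq1$ for all $n\ne0$.

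Fix $\theta>0$, and let $\sigma_N$ be an independent Ewens($\theta$) permutation of $\{1,\dots,N\}$. The matrix $M_N$ has entries $e(X_j)\mathbf 1_{j=\sigma_N(k)}$. Order the cycles of $\sigma_N$ by their least elements. Let $\ell_i$ be the length of the $i$-th cycle, and let its *mark* $s_i$ be the sum of the $X_j$ over that cycle. Then
$$\det(w-M_N)=\prod_i\big(w^{\ell_i}-e(s_i)\big).$$

For $0<y\le1$ and $s\in\mathbb T$, define
$$g(y,s;z)=\frac{e(yz)-e(s)}{1-e(s)}\quad(s\neq0),\qquad g(y,0;z)=\frac{e(yz)-1}{2\pi iy}.$$
Let $\Lambda(y,s)$ be the counting measure of its zero set $\{x\in\mathbb R: xy\equiv s \bmod 1\}$. We study
$$\tau_N=\sum_i\Lambda(\ell_i/N,s_i),\qquad \xi_N(z)=\prod_i g(\ell_i/N,s_i;z).$$
Thus $\tau_N$ counts the $x$ for which $e(x/N)$ is an eigenvalue of $M_N$. The function $\xi_N$ is $\det(e(z/N)-M_N)$, normalized so that its first nonzero Taylor coefficient is $1$.

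Let $(y_i)$ have the GEM($\theta$) law, and let $(U_i)$ be an independent sequence of i.i.d. uniform variables on $\mathbb T$. Put
$$\tau_\infty=\sum_i\Lambda(y_i,U_i),\qquad \xi_\infty(z)=\prod_i g(y_i,U_i;z).$$
We have
$$|g(y,s;z)-1|\le C_A\,y/\|s\|\qquad(|z|\le A,\ s\ne0).\tag{1}$$
Since $\mathbb E y_i$ decays geometrically, $\mathbb E\sum_i(y_i/\|U_i\|)^{1/2}<\infty$. Hence the product converges locally uniformly almost surely, and its zeros form the simple point process $\tau_\infty$.

We use the vague topology on locally finite point measures and the locally uniform topology on entire functions. The symbol $\Rightarrow$ denotes convergence in law.

### 1.2. Previous results

* **Najnudel and Nikeghbali** [NN, Proposition 4.5] proved that $\tau_N\Rightarrow\tau_\infty$ if, for some $v>1$, all short arcs $I$ satisfy $\mathcal L(I)\le(\log(1/|I|))^{-v}$. They also settled the case of laws carried by a finite subgroup, where the limit has an infinite atom at $0$.
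* **Bahier** [Ba, Theorem 1] proved that $\xi_N\Rightarrow\xi_\infty$ when $X$ is uniform, and when $X$ is a constant irrational $\alpha$ of finite type. Finite type means that $\|n\alpha\|\ge n^{-C}$ for some $C$ and all large $n$. Constant $X=\alpha$ describes an ordinary permutation matrix near the point $e(-\alpha)$.
* **Tsou** [Ts, Theorem 1.1] proved that $\tau_N\Rightarrow\tau_\infty$ for the same $\alpha$. He remarked that a nice limit seems unlikely for arbitrary Liouville numbers.

Bahier also treats other measures on permutations, and Tsou treats other representations. We do not consider those variants. For the present model, I know of no earlier necessary and sufficient condition.

### 1.3. New results

For real $N,k>0$, define
$$q(N,k)=\min\{d\in\mathbb Z_{\ge1}:\ \mathbb P(\|dX\|>1/N)\le1/k\},$$
with $\min\emptyset=\infty$ and $1/\infty=0$. This is the least approximate common denominator of the weights. It is nondecreasing in both variables. Put
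$$B(K,N)=\int_K^N\frac{dk}{k\,q(N,k)},\qquad \kappa=\sum_{l\ge1}\frac{\mathbb P(S_l=0)}{l}.$$
When $\kappa<\infty$, let $\Pi$ be a Poisson variable of mean $\theta\kappa$, independent of $(y_i,U_i)_{i\ge1}$.

**Theorem A.** *Let $\theta>0$, and let $\mathcal L$ be any probability law on $\mathbb T$.*

*(a) The sequence $(\tau_N)$ is tight if and only if $\sup_{N\ge1} B(1,N)<\infty$. In that case $\kappa<\infty$, and $\tau_\infty+\Pi\delta_0$ is a subsequential limit.*

*(b) The following are equivalent.*

1. *$\tau_N$ converges in law to some locally finite point process.*
2. *$\mathcal L$ satisfies the Brjuno-type condition*
$$\lim_{K\to\infty}\limsup_{N\to\infty}B(K,N)=0.\tag{B}$$
3. *$\kappa<\infty$ and $(\tau_N,\xi_N)\Rightarrow(\tau_\infty+\Pi\delta_0,\ z^{\Pi}\xi_\infty)$.*

Since $B(K,N)\le B(K,\lfloor N\rfloor)+1/\lfloor N\rfloor$, it does not matter whether $N$ is real or integer in these conditions. Note that $\Pi=0$ if $\mathcal L$ has no atoms or is a point mass at an irrational.

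For $\alpha\in\mathbb T$ let
$$\beta(\alpha)=\limsup_{n\to\infty}\frac1n\log\frac1{\|n\alpha\|}\in[0,\infty].$$
The set $\{\beta>0\}$ contains only rationals and Liouville numbers, so it has Hausdorff dimension zero.

**Corollary B (optimal Diophantine condition).** *Let $X=\alpha$ be constant. Then $\tau_N$ converges in law if and only if $\beta(\alpha)=0$, and then $(\tau_N,\xi_N)\Rightarrow(\tau_\infty,\xi_\infty)$. The sequence $(\tau_N)$ is tight if and only if $\beta(\alpha)<\infty$.*

The hypothesis $\|n\alpha\|\ge n^{-C}$ of [Ba, Ts] is thus replaced by $\|n\alpha\|\ge e^{-o(n)}$, which is also necessary.

**Corollary C (optimal regularity).** *Each of the following implies (B):*

1. *$\mathbb P(\beta(X)=0)>0$;*
2. *$\mathcal L(I)=O(1/\log(1/|I|))$ for short arcs $I$.*

*Conversely, suppose that $\omega(\varepsilon)\log(1/\varepsilon)\to\infty$ as $\varepsilon\to0$. Then there is an atomless law, with $\mathcal L(I)\le\omega(|I|)$ for all short arcs, for which $(\tau_N)$ is not tight.*

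So the theorem of [NN] holds at the endpoint $v=1$, and fails if one loses any factor tending to infinity. A weaker form of it needs no regularity at all.

**Theorem D.** *For every nondegenerate $\mathcal L$, we have $\tau_N\Rightarrow\tau_\infty$ on $\mathbb R\setminus\{0\}$ along a set of integers of logarithmic density one. The restriction to a subsequence is necessary when $X=\alpha$ is irrational with $\beta(\alpha)>0$.*

Section 7 gives the sharp form of the outlier theorem of [NN] for non-unitary weights.

## 2. Random walks on the circle

In this section, $\ll$ denotes an inequality up to an absolute constant. Since $u\mapsto1/q(N,e^u)$ is nonincreasing, comparing its averages gives
$$\int_K^{L^2}\frac{dk}{k\,q(N,k)}\le4\int_K^{L}\frac{dk}{k\,q(N,k)}\qquad(K\ge1,\ L\ge K^2).\tag{2}$$

The first lemma says that a walk which often returns close to $0$ has almost all its steps close to a small finite subgroup. The use of Fourier level sets and their sumsets goes back to Halász [Ha]; see also [NV].

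**Lemma 1.** *Let $k\ge1$ be an integer, $h=k^{1/10}$ and $\delta>0$. Then*
$$\frac1k\sum_{l=k}^{2k-1}\mathbb P(\|S_l\|\le\delta)\ll\delta+\frac1h+\frac1{q(h/(4\delta),\,h/66)}.$$

*Proof.* We may assume $\delta\le1/4$. Let $Q=\lfloor1/(2\delta)\rfloor\ge1/(4\delta)$. The normalized Fejér kernel
$$F_Q(x)=\Big(\frac{\sin\pi Qx}{Q\sin\pi x}\Big)^2=\frac1Q\sum_{|n|<Q}\Big(1-\frac{|n|}Q\Big)e(nx)$$
takes values in $[0,1]$, and its coefficients sum to $1$. It is at least $4/\pi^2$ for $\|x\|\le1/(2Q)$, and at most $1/4$ for $\|x\|\ge1/Q$.

Let $\mathcal R=\{1\le n<Q:|1-\phi(n)|\le h^{-5}\}$. If $0<|n|<Q$ and $|n|\notin\mathcal R$, summing a geometric series gives $|k^{-1}\sum_{l=k}^{2k-1}\phi(n)^l|\le2h^{-5}$. Hence the left side of the lemma is
$$\ll 1/Q+h^{-5}+|\mathcal R|/Q.$$
If $|\mathcal R|\le Q/h$, we are done. Otherwise put
$$m=Q/|\mathcal R|<h,\qquad d=\gcd\mathcal R,\qquad b=\max\mathcal R.$$
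Then $d|\mathcal R|\le b<Q$, so $|\mathcal R|/Q\le1/d$. It remains to show that $d\ge q(h/(4\delta),h/66)$.

Consider the Cayley graph of $d\mathbb Z/b\mathbb Z$ with generators $\pm\mathcal R$. It is connected and has at most $Q$ vertices. Every closed ball of radius one has at least $|\mathcal R|$ vertices. Such balls around every third vertex of a geodesic are disjoint, so the diameter is at most $3m$.

Thus, for every integer $j$, we can write $jd=\pm n_1\pm\dots\pm n_u+tb$ with $n_i\in\mathcal R$, $u\le3m$ and $t\in\mathbb Z$. Necessarily
$$|t|\le u+|j|d/b\le3m+m|j|/Q.$$
For $|j|\le Qh$, this expresses $jd$ as a signed sum of at most $6m+mh\le7h^2$ elements of $\mathcal R$.

The function $\rho(n)=(\mathbb E|1-e(nX)|^2)^{1/2}$ is even and subadditive. It satisfies $\rho(n)^2=2(1-\operatorname{Re}\phi(n))$, which is at most $2h^{-5}$ on $\mathcal R$. Therefore
$$1-\operatorname{Re}\phi(jd)\le49/h\qquad(|j|\le Qh).$$
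With $J=\lceil Qh\rceil$, we obtain
$$\tfrac34\,\mathbb P(\|dX\|>1/J)\le\mathbb E[1-F_J(dX)]\le49/h.$$
Hence $d\ge q(J,h/66)\ge q(h/(4\delta),h/66)$. ∎

Put $w_N(l,s)=\min\{1,\,l/(N\|s\|)\}$, with $w_N(l,0)=1$, and
$$V_N(K,\varepsilon)=\sum_{K\le l\le\varepsilon N}\frac{\mathbb E\,w_N(l,S_l)}{l}.$$

**Lemma 2.** *There is an absolute integer $K_0$ such that, for integers $K\ge K_0$ and $N\ge K^3$, and for $0<\varepsilon\le1/2$,*
$$V_N(K,\varepsilon)\ll\sqrt\varepsilon+K^{-1/10}+B(K^{1/20},N^{1/30}).$$

*Proof.* Let $M=N^{1/30}$, and let $k$ be an integer in $[K,N/2]$. For $k\le l<2k$,
$$w_N(l,s)\le\int_1^\infty\mathbf 1_{\|s\|\le2kt/N}\,\frac{dt}{t^2}.$$
The range $t>\sqrt N$ contributes at most $N^{-1/2}\le k^{-1/10}$.

For $t\le\sqrt N$, put $\delta=2kt/N$. If $\delta\le1/4$ and $K_0$ is large enough, then
$$\frac{k^{1/10}}{4\delta}\ge\Big(\frac k{4\delta}\Big)^{1/10}\ge\Big(\frac{\sqrt N}8\Big)^{1/10}\ge M,\qquad \frac{k^{1/10}}{66}\ge(2k)^{1/20}.$$
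So the average in Lemma 1 is $\ll\sqrt\delta+k^{-1/10}+1/q(M,(2k)^{1/20})$. This bound is trivial for $\delta>1/4$. Integrating in $t$ and using the monotonicity of $q$, we get
$$\sum_{l=k}^{2k-1}\frac{\mathbb E\,w_N(l,S_l)}l\ll\sqrt{\frac kN}+k^{-1/10}+\int_k^{2k}\frac{dx}{x\,q(M,x^{1/20})}.$$
Sum this over $k=2^jK\le\varepsilon N$. The first two terms give $O(\sqrt\varepsilon+K^{-1/10})$. By (2), the integrals add up to at most
$$20\int_{K^{1/20}}^{M^{3/2}}\frac{dx}{x\,q(M,x)}\le80\,B(K^{1/20},M).\qquad∎$$

For the reverse bound, put
$$\lambda_N(K)=\sum_{K\le l\le\sqrt N}\frac{\mathbb P(\|S_l\|\le l/N)}l.$$

**Lemma 3.** *For integers $K\ge1$ and $N\ge16K^8$, we have $B(2K^2,N)\le8\lambda_N(K)+8/K$.*

*Proof.* Write $p_l=\mathbb P(\|S_l\|\le l/N)$, with $p_0=1$. We first claim that
$$\sum_{l=0}^np_l\ge\frac{n+1}{2q(N,2n)}\qquad(n\ge1).\tag{3}$$
We may assume that $d=q(N,2n)$ is finite. The set $G=\{x:\|dx\|\le1/N\}$ then has $\mathcal L(G)\ge1-1/(2n)$.

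Let $(Y_l)$ be the walk on $H=d^{-1}\mathbb Z/\mathbb Z$, started at $0$, whose steps are obtained by conditioning $X$ to lie in $G$ and rounding to a nearest point of $H$. Rounding changes each step by at most $1/N$. So for $l\le n$,
$$p_l\ge\mathcal L(G)^l\,\mathbb P(Y_l=0)\ge\tfrac12\mathbb P(Y_l=0).$$
By the Markov property at the first visit, the expected number of visits of $Y$ to a point during the times $0,\dots,n$ is largest at the point $0$. It is therefore at least $(n+1)/d$ there. This proves (3).

Let $L=\lfloor\sqrt N\rfloor$. Using $1/l\ge\sum_{n=l}^L1/(n(n+1))$ and then (3),
$$\lambda_N(K)\ge\sum_{n=K^2}^L\frac{\sum_{l=K}^np_l}{n(n+1)}\ge\sum_{n=K^2}^L\frac1{2n\,q(N,2n)}-\frac1K\ge\frac12\int_{2K^2}^{\sqrt N}\frac{dk}{k\,q(N,k)}-\frac1K.$$
Now apply (2). ∎

The next lemma will rule out convergence to any limit other than the one in Theorem A. It adapts Khinchin's argument that the only singular real numbers are the rationals.

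**Lemma 4.** *Suppose that $\sup_NB(1,N)<\infty$. Then $\mathcal L$ is nondegenerate, and there is an infinite set $\mathcal G$ of integers such that*
$$\lim_{K\to\infty}\ \limsup_{N\to\infty,\ N\in\mathcal G}B(K,N)=0.$$

*Proof.* If $dX=0$ almost surely, then $B(1,N)\ge d^{-1}\log N$. So $\mathcal L$ is nondegenerate, and
$$a(d)=\min_{1\le n\le d}\mathbb P(nX\ne0)$$
is positive for every $d$. Let $\mathcal G$ be the set of integers $N$ for which no positive integer $d\le(\log N)^2$ satisfies
$$\mathbb P(\|dX\|>1/N)<\frac{a(d)}{2d^2}.\tag{4}$$

*The set $\mathcal G$ is infinite.* Suppose not. For large $N$, let $d_N\le(\log N)^2$ be the least solution of (4). The solution set shrinks as $N$ grows, so $d_N$ is nondecreasing. For fixed $d$, the left side of (4) tends to $\mathbb P(dX\ne0)\ge a(d)$. Hence $d_N\to\infty$.

Let $N_1<N_2<\dots$ list all sufficiently large $N$ with $d_{N+1}>d_N$, and put $b_i=d_{N_i}$. Then
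$$b_i<b_{i+1}=d_{N_i+1}<N_i/2.$$
Outside an event of probability at most $\sum_ia(b_i)/(2b_i^2)<a(b_1)$, we have $\|b_iX\|\le1/N_i$ for every $i$. When this holds, lift $X$ to $\mathbb R$ and choose integers $u_i$ with $|b_iX-u_i|\le1/N_i$. Then
$$|u_ib_{i+1}-u_{i+1}b_i|\le b_{i+1}/N_i+b_i/N_{i+1}<1.$$
So all the fractions $u_i/b_i$ are equal. They converge to $X$, and hence $b_1X=0$ in $\mathbb T$. We conclude that $\mathbb P(b_1X\ne0)<a(b_1)$, a contradiction.

*The limit along $\mathcal G$.* Let $q_\infty(k)=\min\{d\ge1:\mathbb P(dX\ne0)\le1/k\}$. Since $q(N,k)\le q_\infty(k)$, the hypothesis gives
$$\int_1^\infty\frac{dk}{k\,q_\infty(k)}<\infty.$$
Let $N\in\mathcal G$ and $k_0\le k\le N$, where $k_0$ is a large absolute constant. If $d=q(N,k)\le(\log k)^2$, then (4) fails for $d$. Thus $a(d)\le2d^2/k\le k^{-1/2}$, and so $d\ge q_\infty(\sqrt k)$. In all cases,
$$\frac1{q(N,k)}\le\frac1{(\log k)^2}+\frac1{q_\infty(\sqrt k)}.$$
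The right side does not depend on $N$ and is integrable against $dk/k$ on $[k_0,\infty)$. ∎

## 3. Long, short and intermediate cycles

We use the following standard facts about the Ewens measure [ABT1, ABT2]. Let $C_l$ be the number of cycles of length $l$.

**(E1)** We have
$$\mathbb E\,C_l=\frac\theta l\prod_{j=0}^{l-1}\frac{N-j}{N-j-1+\theta}.$$
In particular, $\mathbb E\,C_l\le2\theta/l$ for $l\le N/2$.

**(E2)** We have $\mathbb P(\ell_1=l)=l\,\mathbb E\,C_l/N$. Given the first cycle, the permutation of the remaining points is Ewens($\theta$).

**(E3)** If $L=o(N)$, the total variation distance between $(C_l)_{l\le L}$ and a vector of independent Poisson variables with means $\theta/l$ tends to $0$.

Let $\Xi_N$ be the point measure of the pairs $(\ell_i,s_i)$ with $\ell_i\le\sqrt N$. Let $\mathcal P_N$ be a Poisson process, independent of $M_N$, with intensity $\frac\theta l\,\mathbb P(S_l\in ds)$ on $\{1\le l\le\sqrt N\}\times\mathbb T$. Part (b) below is [NN, Lemma 4.8]; we include a short proof.

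**Lemma 5.** *Fix $r\ge1$.*

*(a) The total variation distance between the laws of $((\ell_i,s_i)_{i\le r},\Xi_N)$ and $((\ell_i,s_i)_{i\le r},\mathcal P_N)$ tends to $0$.*

*(b) If $\mathcal L$ is nondegenerate, then $(\ell_i/N,s_i)_{i\le r}\Rightarrow(y_i,U_i)_{i\le r}$.*

*Proof.* By (E1) and (E2), $N\,\mathbb P(\ell_1=\lceil Nt\rceil)\to\theta(1-t)^{\theta-1}$ for $0<t<1$. Iterating and using Scheffé's lemma, the function
$$t\mapsto N^r\,\mathbb P(\ell_i=\lceil Nt_i\rceil\text{ for all }i\le r)$$
converges in $L^1$ to the density $\gamma$ of $(y_1,\dots,y_r)$.

In particular, with probability tending to one, the first $r$ cycles exist, are longer than $\sqrt N$, and leave at least $N^{2/3}$ points. Apply (E3) to the remaining permutation, and then attach the conditionally independent marks. This proves (a).

For (b), let $f$ be bounded and continuous and let $n\in\mathbb Z^r\setminus\{0\}$. Then
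$$\mathbb E\Big[f\big((\ell_i/N)_{i\le r}\big)\prod_{i\le r}e(n_is_i)\Big]=\int f(t)\gamma(t)\prod_{i\le r}\phi(n_i)^{\lceil Nt_i\rceil}\,dt+o(1).$$
If $f\gamma$ is replaced by the indicator of a box in $[0,1]^r$, the integral factorizes into geometric sums. One factor is $O(1/N)$, because some $\phi(n_i)\ne1$. These indicators span a dense subspace of $L^1$, so the integral tends to $0$ in general. This proves (b). ∎

**Lemma 6.** *Let $\mathcal L$ be nondegenerate, and let $\mathcal N$ be an infinite set of integers with*
$$\lim_{K\to\infty}\ \limsup_{N\to\infty,\ N\in\mathcal N}B(K,N^{1/30})=0.$$
*Then $\kappa<\infty$, and $(\tau_N,\xi_N)\Rightarrow(\tau_\infty+\Pi\delta_0,z^\Pi\xi_\infty)$ along $\mathcal N$.*

*Proof.* All limits in $N$ are taken along $\mathcal N$. Since $V_N(K,\varepsilon)\ge\sum_{K\le l\le\varepsilon N}\mathbb P(S_l=0)/l$, Lemma 2 gives $\kappa<\infty$.

Write $\xi_N=\xi_N^K\,\zeta_N^K$, where $\xi_N^K$ collects the factors from the first $K$ cycles and from all cycles shorter than $K$. The map $(y,s)\mapsto g(y,s;\cdot)$ is continuous where $s\ne0$. For fixed $(l,s)$, the function $g(l/N,s;z)$ tends locally uniformly to $z$ if $s=0$, and to $1$ otherwise. Lemma 5 therefore gives
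$$\xi_N^K\Rightarrow z^{\Pi_K}\prod_{i\le K}g(y_i,U_i;z),\tag{5}$$
where $\Pi_K$ is an independent Poisson variable of mean $\theta\sum_{l<K}\mathbb P(S_l=0)/l$. As $K\to\infty$, the right side converges in law to $z^\Pi\xi_\infty$.

Fix $\varepsilon\in(0,1/2]$ and $\eta\in(0,1)$. Put
$$N'=N-\ell_1-\dots-\ell_K,\qquad Z=\sum_{i:\ K\le\ell_i\le\varepsilon N}w_N(\ell_i,s_i).$$
If $N'\le\varepsilon N$, every cycle in $\zeta^K_N$ appears in $Z$. If also $Z\le\eta$, each such cycle has $s_i\ne0$ and $w_N(\ell_i,s_i)=\ell_i/(N\|s_i\|)$. By (1), (E1) and Markov's inequality,
$$\mathbb P\Big(\sup_{|z|\le A}|\zeta_N^K(z)-1|>e^{C_A\eta}-1\Big)\le\mathbb P(N'>\varepsilon N)+\frac{2\theta}\eta V_N(K,\varepsilon).$$
Let $N\to\infty$, then $K\to\infty$, and then $\varepsilon\to0$. The right side tends to $0$, by Lemma 2 and because $N'/N\Rightarrow\sum_{i>K}y_i$.

So $\zeta_N^K\to1$ in probability, locally uniformly, as $N\to\infty$ and then $K\to\infty$. The limits in (5) form a tight family, so also $\xi_N-\xi_N^K\to0$ in this sense. By [Bi, Theorem 3.2], $\xi_N\Rightarrow z^\Pi\xi_\infty$.

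By Hurwitz's theorem, the zero-counting measure is a continuous function of a nonzero entire function. This gives the joint convergence. ∎

## 4. Proof of Theorem A

Let $W_N$ be the number of cycles with $\ell_i\le\sqrt N$ and $\|s_i\|\le\ell_i/N$. Each of them contributes a point of $\tau_N$ in $[-1,1]$. By Lemma 5(a), $W_N$ is within $o(1)$ in total variation of a Poisson variable of mean $\theta\lambda_N(1)$.

**(a)** If $(\tau_N)$ is tight, then so is $(W_N)$, and hence $\lambda_N(1)$ is bounded. Lemma 3 with $K=1$ shows that $B(1,N)$ is bounded.

Conversely, suppose that $B(1,N)$ is bounded, and let $A\ge1$. The $i$-th cycle contributes at most $2A\ell_i/N+1$ points to $[-A,A]$. It contributes none unless $\|s_i\|\le A\ell_i/N$, in which case $w_N(\ell_i,s_i)\ge1/A$. Hence
$$\tau_N([-A,A])\le2A+A\sum_iw_N(\ell_i,s_i).$$
At most one cycle is longer than $N/2$. By (E1), the last sum has expectation at most $1+2\theta K_0+2\theta V_N(K_0,1/2)$, which is bounded by Lemma 2. This proves tightness.

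For the remaining assertions, apply Lemma 6 to $\mathcal N=\{M^{30}:M\in\mathcal G\}$, with $\mathcal G$ from Lemma 4.

**(b)** Condition (B) implies that $B(1,N)$ is bounded, so $\mathcal L$ is nondegenerate. Lemma 6 then gives (2)⟹(3). The implication (3)⟹(1) is trivial.

Assume (1). By part (a), $\kappa<\infty$ and the limit must be $\tau_\infty+\Pi\delta_0$. Also $\mathcal L$ is nondegenerate, by Lemma 4. Take a continuous, compactly supported $f\ge0$ equal to $1$ on $[-1,1]$. For fixed $r$, with probability tending to one,
$$\tau_N(f)\ge\sum_{i\le r}\Lambda(\ell_i/N,s_i)(f)+W_N.$$
Put $c=\theta(1-e^{-1})$. By Lemma 5,
$$\mathbb E\,e^{-\tau_N(f)}\le\mathbb E\exp\Big(-\sum_{i\le r}\Lambda(y_i,U_i)(f)\Big)\,e^{-c\lambda_N(1)}+o(1).$$
The left side tends to $e^{-c\kappa}\,\mathbb E\,e^{-\tau_\infty(f)}>0$. Letting $N\to\infty$ and then $r\to\infty$, we obtain $\limsup_N\lambda_N(1)\le\kappa$.

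Since $\mathbb P(\|S_l\|\le l/N)\ge\mathbb P(S_l=0)$, removing the terms with $l<K$ gives
$$\limsup_{N\to\infty}\lambda_N(K)\le\sum_{l\ge K}\frac{\mathbb P(S_l=0)}l.$$
The right side tends to $0$ as $K\to\infty$. Lemma 3 now gives (B). ∎

## 5. The corollaries

**Proof of Corollary B.** Let $q_\alpha(N)=\min\{n\ge1:\|n\alpha\|\le1/N\}$. We claim that
$$\limsup_{N\to\infty}\frac{\log N}{q_\alpha(N)}=\beta(\alpha).\tag{6}$$
For rational $\alpha$, both sides are infinite. For irrational $\alpha$, the integer $n=q_\alpha(N)$ tends to infinity and satisfies $\log N\le\log(1/\|n\alpha\|)$. This gives "$\le$". Taking $N=1/\|n\alpha\|$, so that $q_\alpha(N)\le n$, gives "$\ge$".

If $X=\alpha$, then $q(N,k)=q_\alpha(N)$ for all $k>1$. Hence $\limsup_NB(K,N)=\beta(\alpha)$ for every $K\ge1$, and Theorem A applies. ∎

**Proof of Corollary C.**

*Condition 1.* Let $p=\mathbb P(\beta(X)=0)>0$ and fix $C>0$. By (6) and Fatou's lemma, $\mathbb P(q_X(N)>C\log N)>p/2$ for large $N$. Hence $q(N,k)>C\log N$ for all $k\ge2/p$, and so $B(2/p,N)\le1/C$. Since $C$ is arbitrary, (B) holds.

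*Condition 2.* If $q(N,2)/\log N\to\infty$, then $B(2,N)\to0$ and we are done. Otherwise there are $N_j\to\infty$ with $d_j=q(N_j,2)=O(\log N_j)$.

The set $G_j=\{x:\|d_jx\|\le1/N_j\}$ has $\mathcal L$-mass at least $1/2$. It consists of $d_j$ equally spaced arcs, each of mass $O(1/\log N_j)$. So $d_j\to\infty$, and each arc has mass at most $C'/d_j$ for some constant $C'$. Every arc $I$ therefore satisfies
$$\mathcal L(G_j\cap I)\le C'(|I|+2/d_j).$$
Let $\nu$ be a weak limit point of the restrictions $\mathcal L|_{G_j}$. Then $\nu\le\mathcal L$, the mass of $\nu$ is at least $1/2$, and $\nu$ is absolutely continuous. Since $\beta=0$ Lebesgue almost everywhere, condition 1 holds.

*Sharpness.* Put $m_0=0$. Inductively choose an integer $n_j>m_{j-1}$ so large that
$$\omega(\varepsilon)\log(1/\varepsilon)\ge4(j+1)2^{m_{j-1}}\qquad\text{for all }\varepsilon\le2^{-n_j},$$
and put $m_j=n_j+j2^{n_j}$. Let the binary digits of $X$ be zero at the positions in $\bigcup_j(n_j,m_j]$, and independent fair bits elsewhere. This law is atomless.

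Let $I$ be an arc with $2^{-i-1}<|I|\le2^{-i}$, where $n_j\le i<n_{j+1}$. At least $n_j-m_{j-1}+(i-m_j)_+$ of the first $i$ digits are fair bits. The arc is covered by two dyadic intervals of length $2^{-i}$, and $\log(1/|I|)\le2i$. Hence
$$\mathcal L(I)\log(1/|I|)\le4i\,2^{-(i-m_j)_+}2^{m_{j-1}-n_j}\le4m_j2^{m_{j-1}-n_j}\le4(j+1)2^{m_{j-1}}.$$
So $\mathcal L(I)\le\omega(|I|)$.

On the other hand, with $N_j=2^{m_j-n_j}$ we have $\|2^{n_j}X\|\le1/N_j$ surely. Thus $B(1,N_j)\ge2^{-n_j}\log N_j=j\log2$, and $(\tau_N)$ is not tight. ∎

**Example: the Poisson atom occurs.** Let $J\ge1$ be an unbounded random integer, and put $t_j=\mathbb P(J>j)$. Given $J$, let $X$ be uniform on $2^{-J}\mathbb Z/\mathbb Z$. Then $\mathbb P(2^jX\ne0)\le t_j$. If $d<2^{j+1}$ and $J>j$, then $dX$ is conditionally uniform on a subgroup containing $1/2$. So $\mathbb P(\|dX\|\ge1/4)\ge t_j/2$ for such $d$.

With $D(k)=\min\{2^j:j\ge0,\ t_j\le1/k\}$, it follows that $D(k/2)\le q(N,k)\le D(k)$ for $N>4$. Also
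$$\int_1^\infty\frac{dk}{kD(k)}=\sum_{j\ge0}2^{-j-1}\log(1/t_j).$$
Hence $\tau_N$ converges if and only if this series converges. In that case $0<\kappa<\infty$, so the limit differs from $\tau_\infty$.

## 6. Proof of Theorem D

Let $f\ge0$ be continuous and supported in $\{1/A\le|x|\le A\}$, where $A\ge1$. Fix $0<\varepsilon<1/(2A)$. A cycle of length $l\le\varepsilon N$ and mark $s$ contributes to $\tau_N(f)$ only if
$$l/(AN)\le\|s\|\le Al/N.\tag{7}$$
Put
$$T_N=\sum_{l\le\varepsilon N}\frac1l\,\mathbb P\Big(\frac l{AN}\le\|S_l\|\le\frac{Al}N\Big).$$
By (E1), some such cycle contributes with probability at most $2\theta T_N$. Apply Lemma 5(b) to the first $r$ cycles. The probability that a later cycle is longer than $\varepsilon N$ tends to $0$ as $N\to\infty$ and then $r\to\infty$. Therefore
$$\Delta_N(f):=\big|\mathbb E\,e^{-\tau_N(f)}-\mathbb E\,e^{-\tau_\infty(f)}\big|\le2\theta T_N+o(1).$$

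For given $l$ and $s$, the integers $N\ge l/\varepsilon$ satisfying (7) lie in an interval of the form $[u,A^2u]$. There are none unless $\|s\|\le A\varepsilon$. Hence
$$\sum_{N\le Y}\frac{T_N}N\le(1+2\log A)\sum_{l\le Y}\frac{\mathbb P(\|S_l\|\le A\varepsilon)}l.$$
For each $n\ne0$, the sums $\sum_{l\le Y}\phi(n)^l/l$ are bounded. By Weyl's criterion, the last sum in the display is therefore $(2A\varepsilon+o(1))\log Y$. Since $\varepsilon$ is arbitrary, $\Delta_N(f)$ has logarithmic mean zero.

Choose a countable family $(f_j)$ of such functions whose Laplace functionals determine convergence in law on $\mathbb R\setminus\{0\}$. The nonnegative sequence $\sum_j2^{-j}\Delta_N(f_j)$ has logarithmic mean zero. It therefore tends to zero along a set of logarithmic density one. This proves the first assertion.

Now let $X=\alpha$ be irrational, and let $0<c<\beta(\alpha)$. For infinitely many $n$ we have $\|n\alpha\|\le e^{-cn}$. For such $n$, put $N=\lceil n/\|n\alpha\|\rceil$. All cycles whose length is divisible by $n$ contribute a common point $x$, with $|x|=N\|n\alpha\|/n\in[1,2]$. By (E3), the number of these cycles of length at most $\sqrt N$ is asymptotically Poisson, with mean
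$$\frac\theta n\sum_{j\le\sqrt N/n}\frac1j\ge\frac{\theta c}2-o(1).$$
So, along this sequence, $\tau_N$ has a multiple point in $\{1\le|x|\le2\}$ with probability bounded away from zero. Since $\tau_\infty$ is simple, $\tau_N$ does not converge to it on $\mathbb R\setminus\{0\}$. ∎

## 7. Non-unitary weights

Now let the weights be i.i.d. copies $Z_1,Z_2,\dots$ of an arbitrary random variable $Z\in\mathbb C^*$. Let $\mu_N$ be the counting measure of the eigenvalues. Following [NN], put
$$\mu_\infty=\sum_{l\ge1}\sum_{j=1}^{a_l}\ \sum_{w^l=T_{l,j}}\delta_w,$$
where $a_l$ is Poisson of mean $\theta/l$, each $T_{l,j}$ has the law of $Z_1\cdots Z_l$, and all these variables are independent.

Proposition 3.5 of [NN] gives convergence in law of $\mu_N$ to $\mu_\infty$ away from the limiting circle. It assumes a polynomial rate in the law of large numbers for $\log|Z|$. A theorem of Spitzer shows that integrability alone is necessary and sufficient.

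**Proposition E.** *Let $0<R<\infty$ and $O_\varepsilon=\{w\in\mathbb C^*:|\log|w|-\log R|>\varepsilon\}$. Suppose that $\log|Z|$ is integrable with mean $\log R$. Then, for every $\varepsilon>0$, $\mu_\infty(O_\varepsilon)$ is almost surely finite, and the law of $\mu_N|_{O_\varepsilon}$ converges in total variation to that of $\mu_\infty|_{O_\varepsilon}$. If the hypothesis fails, then $\mu_N(O_\varepsilon)\to\infty$ in probability for some $\varepsilon>0$.*

*Proof.* A cycle of length $l$ contributes to $O_\varepsilon$ with probability
$$p_l=\mathbb P\Big(\Big|\frac1l\sum_{j\le l}\log|Z_j|-\log R\Big|>\varepsilon\Big).$$
Spitzer's theorem [Sp] states that $\sum_lp_l/l<\infty$ for every $\varepsilon>0$ if and only if $\log|Z|$ is integrable with mean $\log R$.

Suppose this holds. The number of pairs $(l,j)$ contributing to $\mu_\infty(O_\varepsilon)$ has finite mean $\theta\sum_lp_l/l$. By (E1), the probability that a cycle longer than $K$ contributes to $\mu_N(O_\varepsilon)$ is at most
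$$2\theta\sum_{l>K}\frac{p_l}l+\sup_{l>N/2}p_l.$$
The second term tends to $0$ by the law of large numbers. Apply (E3) to the cycles of length at most $K$, and let $K\to\infty$. This gives convergence in total variation.

If the hypothesis fails, choose $\varepsilon$ with $\sum_lp_l/l=\infty$. By (E3), the number of contributing cycles of length at most $K$ is asymptotically Poisson with mean $\theta\sum_{l\le K}p_l/l$. This mean is arbitrarily large for large $K$. ∎
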